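\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathbf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[A Combinatorial Interpretation of Algebraic Series]
{A Combinatorial Interpretation\\ of the Coefficients of Algebraic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic power series with nonnegative integer coefficients need not count the trees of any context-free grammar. One such series has the coefficients $6\,(2n)!/n!\,(n+2)!$, which Gessel and Xin interpreted by comparing the heights of two Dyck paths. We show that their device is universal: every algebraic series with nonnegative integer coefficients and a single dominant singularity counts a family of trees defined by finitely many local rules and comparisons of heights.
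\end{abstract}
\maketitle

\section{Introduction}

The super Catalan numbers
\[T(m,n)=\frac12\,\frac{(2m)!\,(2n)!}{m!\,n!\,(m+n)!}\]
are positive integers for $(m,n)\ne(0,0)$, and for each $m$ their generating function is algebraic \cite{gessel}. For $m=1$ they are the Catalan numbers. Both facts are then explained by the equation $y=x+y^2$, which describes binary trees.

More generally, Chomsky and Sch\"utzenberger \cite{CS} showed that the derivation trees of a context-free grammar have an algebraic generating function. The series that arise in this way are called \emph{$\N$-algebraic}. One would like a converse, telling us what an arbitrary algebraic series with nonnegative integer coefficients counts. For rational series the converse is due to Soittola \cite{soittola}: a rational series in $\N[[x]]$ with only one pole of least modulus counts the words of a regular language.

For algebraic series, grammars are not enough. This gap is a main theme of Bousquet-M\'elou's survey \cite{MBM}, which points out that the combinatorial explanations of algebraicity for planar maps involve taking complements. Banderier and Drmota \cite{BD} proved that if the leading singular term of an $\N$-algebraic series at its radius of convergence $\rho$ is $c(1-x/\rho)^\alpha$, then $\alpha=2^{-k}$ or $\alpha=-j2^{-k}$ for some integers $j,k\ge0$. This excludes, for example, the following algebraic series. (For the last one see \cite{BK}.)
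\[
\begin{array}{l|rrrrrrr|r}
n&0&1&2&3&4&5&6&\alpha\\ \hline
T(2,n)&3&2&3&6&14&36&99&3/2\\
T(5,n)&126&42&36&45&70&126&252&9/2\\
{}[x^n](1-9x)^{-1/3}&1&3&18&126&945&7371&58968&-1/3\\
\text{Gessel excursions}&1&2&11&85&782&8004&88044&4/3
\end{array}
\]

Nevertheless, Gessel and Xin \cite{GX} proved that $T(2,n)$ counts pairs of Dyck paths whose heights differ by at most $1$. They found a more complicated description of $T(3,n)$ by heights, and asked whether there is one for every $m$.

In this paper we show that the phenomenon they found is general. Once heights may be compared, Soittola's theorem holds for all algebraic series, with the same hypothesis and with no restriction on the exponent (Theorem \ref{t-main}). The proof rests on a telescoping identity obtained by applying Taylor's formula along the generating functions for trees of bounded height. For $T(m,n)$ the identity gives an explicit description by tuples of binary trees (Theorem \ref{t-super}). For a general series the construction also uses approximation arguments, and the resulting set of rules may be very large. We do not determine whether the hypothesis on the singularities can be dropped.

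Gheorghiciuc and Orelowitz \cite{GO} treated $T(3,n)$ and $T(4,n)$ by tuples of Dyck paths, and Allen and Gheorghiciuc \cite{AG} gave a signed interpretation of $T(m,n)$. The idea of telescoping over heights comes from \cite{GX}, and the simplest nontrivial case of our identity is close to the dissymmetry theorem for trees \cite[Section 4.1]{BLL}. The rings used in Section \ref{s-pole}, and their algebraic elements, were studied by Harbater \cite{H1,H2}. The use of normalization there follows an idea of Artin and Mazur \cite{AM}.

\section{The Main Theorem}

A \emph{class} is a set of objects, each carrying a word over a finite alphabet of variables, with only finitely many objects carrying any given word. The letters of the word are the \emph{atoms} of the object. The generating function of a class is the sum of the words of its objects, with the variables allowed to commute. We use two constructions, each of which is permitted whenever its result is a class.

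\emph{Trees.} Let $\A_1,\dots,\A_\ell$ be classes and let $Y_1,\dots,Y_\ell$ be variables. A \emph{tree of type $i$} is defined recursively as an object of $\A_i$ with a tree of type $j$ attached to each atom $Y_j$, for all $j$. Its word is obtained by replacing these atoms with the words of the attached trees. Its \emph{height} is $0$ if no tree is attached, and otherwise is one more than the greatest height of an attached tree. The result of the construction is the set of trees of type $1$.

\emph{Comparison.} Suppose that $\A_1,\dots,\A_\ell$ are finite. Let $Z_1,\dots,Z_\ell$ be further variables, and let $\D$ be a class in which every object has at least one atom $Z_j$. Take an object of $\D$ and attach a tree of type $j$ to each atom $Y_j$ or $Z_j$, so that \emph{the trees at the $Z$-atoms all have the same height and the trees at the $Y$-atoms are shorter}. Words are formed as before. The result is the set of all objects obtained in this way.

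We call a class, or its generating function, \emph{constructible} if it is obtained from finite classes by finitely many uses of these constructions. Sums, products, and substitutions are special cases of the first. The series that can be constructed without comparisons are the $\N$-algebraic series.

For example, let $\ell=1$ and let $\A_1$ have generating function $x+\phi(Y)$, where $\phi\in Y^2\N[Y]$. Define
\begin{equation}\label{e-yk}
y_0=0,\qquad y_{k+1}=x+\phi(y_k),\qquad d_k=y_{k+1}-y_k.
\end{equation}
Then $y_k$ counts the trees of height less than $k$ by leaves, and $d_k$ counts those of height $k$. If $\D$ has generating function $D(Y,Z)$, then comparison produces $\sum_{k\ge0}D(y_k,d_k)$.

We write $U[a_0,\dots,a_l]$ for a divided difference of a series $U(Y)$. It is obtained by replacing $Y^n$ with the sum of all monomials of degree $n-l$ in $a_0,\dots,a_l$. Thus $U[a,b]=(U(b)-U(a))/(b-a)$.

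\begin{lem}\label{l-cut}
If $U(Y)=\sum_n u(n)Y^n$ is constructible, then so is
\begin{equation}\label{e-cut}
\sum_{i,j\ge0}u(i+j)\binom i\lambda\binom j\mu a^ib^j
\end{equation}
for all $\lambda,\mu\ge0$. If $U$ needs no comparisons, then neither does \eqref{e-cut}.
\end{lem}

\begin{proof}
For a class $\A$, let $\A'$ be obtained by changing each atom $v$ to a new variable $v'$. Let $\A^\bullet$ consist of the objects of $\A$ with one atom chosen, where the chosen atom $v$ becomes $v^\bullet$ and the atoms to its right are primed.

We claim that $\A^\bullet$ is constructible if $\A$ is. This is clear for finite classes. In a tree with a chosen atom, each node lies to the left of, to the right of, or on the path from the root to that atom. Such trees are therefore the trees built from the $3\ell$ classes $\A_i,\A_i',\A_i^\bullet$ with the variables $Y_i,Y_i',Y_i^\bullet$. Heights are unchanged, so in a comparison we use the same $3\ell$ classes and replace $\D$ with $\D^\bullet$. The claim follows by induction.

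In the generating function of $\A^\bullet$, set $v^\bullet=1$ for one variable $v$, and set $w^\bullet=0$ and $w'=w$ for every other variable $w$. We get the divided difference with respect to $v$. So all divided differences of $YU(Y)$ are constructible. The series \eqref{e-cut} is $a^\lambda b^\mu$ times the one with $\lambda+1$ arguments $a$ and $\mu+1$ arguments $b$.
\end{proof}

\begin{thm}\label{t-main}
Let $f=\sum_n a_nx^n\in\N[[x]]$ be algebraic over $\Q(x)$. Suppose that for some $p\ge1$, each of the series $\sum_n a_{pn+i}x^n$, $0\le i<p$, is a polynomial or has only one singularity on its circle of convergence. Then $f$ is constructible.
\end{thm}

The hypothesis holds with $p=1$ whenever $a_{n+1}/a_n$ is a rational function of $n$, since the differential equation for $f$ then has only one singular point other than $0$ and $\infty$. So the theorem covers every algebraic hypergeometric series in $\N[[x]]$. These include the series in the table and the algebraic factorial ratios of \cite{RV}.

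We prove the theorem in Section \ref{s-proof}, using the following terms. An algebraic series $f\in\Z[[x]]$ is \emph{admissible} if its radius of convergence $\rho$ is less than $1$ and $\rho$ is its only singularity on $|x|=\rho$. The number $\rho$ is then algebraic. Near $\rho$, the function $f$ is a Laurent series in $(1-x/\rho)^{1/e}$ for some $e$, and the least such $e$ is the \emph{index} of $f$. If $c(1-x/\rho)^\alpha$ is the first nonzero term with $\alpha\notin\N$, we call $\alpha$ the \emph{exponent} of $f$. We have \cite[Theorem VII.8]{FS}
\begin{equation}\label{e-transfer}
[x^n]f\sim \frac{c}{\Gamma(-\alpha)}\,\rho^{-n}n^{-\alpha-1}.
\end{equation}
We call $f$ \emph{divergent} if $f(x)\to+\infty$ as $x$ increases to $\rho$.

\section{A Telescoping Identity and the Numbers $T(m,n)$}

Let $\phi\in Y^2\N[Y]$, let $\psi(Y)=Y-\phi(Y)$, and define $y_k$ and $d_k$ by \eqref{e-yk}. We write $f^{[j]}=f^{(j)}/j!$. This series has integer coefficients if $f$ does.

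\begin{lem}\label{l-tele}
Let $f\in\Q[[x]]$, let $m\ge1$, and put $G(Y)=f^{[m-1]}(\psi(Y))$. With $Y_t=(1-t)a+tb$, define
\begin{equation}\label{e-E}
E(a,b)=\int_0^1G'(Y_t)\bigl(1-t+t\,\phi[a,Y_t]\bigr)^{m-1}dt.
\end{equation}
Then
\begin{equation}\label{e-D}
(b-a)^mE(a,b)=\sum_{j<m}\Bigl(f^{[j]}(\psi(b))\,(\phi(b)-\phi(a))^j-f^{[j]}(\psi(a))\,(b-a)^j\Bigr)
\end{equation}
and
\begin{equation}\label{e-tele}
f(x)=\sum_{j<m}f^{[j]}(0)\,x^j+\sum_{k=0}^\infty d_k^m\,E(y_k,y_{k+1}).
\end{equation}
If $f\in\Z[[x]]$ and $G'$ has nonnegative coefficients, then $E\in\N[[a,b]]$.
\end{lem}

\begin{proof}
Consider the Taylor polynomial
\[F(x,Y)=\sum_{j<m}f^{[j]}(\psi(Y))\,(x-\psi(Y))^j.\]
Its derivative with respect to $Y$ telescopes to $G'(Y)(x-\psi(Y))^{m-1}$. Put $x=b-\phi(a)$. Then $F(x,b)-F(x,a)$ is the right side of \eqref{e-D}, and
\[x-\psi(Y_t)=(b-Y_t)+\bigl(\phi(Y_t)-\phi(a)\bigr)=(b-a)\bigl(1-t+t\,\phi[a,Y_t]\bigr).\]
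Integrating the derivative from $a$ to $b$ gives \eqref{e-D}.

Since $x=y_{k+1}-\phi(y_k)$, it follows that
\[F(x,y_{k+1})-F(x,y_k)=d_k^mE(y_k,y_{k+1}).\]
Also $\psi(y_k)=x-d_k$ tends to $x$ as a formal power series, so $F(x,y_k)$ tends to $f(x)$. Summing on $k$ gives \eqref{e-tele}.

For the last statement, the coefficients of $E$ are nonnegative by \eqref{e-E}. They are integers because the right side of \eqref{e-D} lies in $\Z[[a,b]]=\Z[[a,b-a]]$.
\end{proof}

With $\phi=Y^2$ the trees are binary trees, in which each node has $0$ or $2$ children. This case gives an analogue of the theorem of Gessel and Xin for every $m$.

\begin{thm}\label{t-super}
Let $m\ge1$ and $n\ge0$. Consider sequences of binary trees with $m+n$ leaves in all, consisting of $m+c$ trees of equal height followed by $j$ shorter trees, where $c,j\ge0$ and $c+j<m$. If each such sequence may be given any of $2^j\binom{j+2c}{j}T(c,m)$ colors, then the number of colored sequences is $T(m,n)$.
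\end{thm}

\begin{proof}
Let $f=\frac12(-1)^m(1-4x)^{m-1/2}$, so that $[x^{m+n}]f=T(m,n)$. Since $1-4\psi=(1-2Y)^2$, the series $G$ is a constant multiple of $1-2Y$. Hence $G'=G'(0)=m\,T(m,0)$. With $d=b-a$ we have $\phi[a,Y_t]=2a+td$, and the beta integral gives
\begin{align*}
E&=m\,T(m,0)\sum_{i+j+c=m-1}\frac{(m-1)!}{i!\,j!\,c!}\,\frac{i!\,(j+2c)!}{(m+c)!}\,(2a)^jd^c\\
&=\sum_{j+c<m}2^j\binom{j+2c}{j}T(c,m)\,a^jd^c.
\end{align*}
Now apply \eqref{e-tele}.
\end{proof}

Since $c<m$, the colors are described by an earlier case of the theorem, or by $T(0,m)=\binom{2m-1}{m}$. For $m=2$ and $m=3$ we get
\begin{align*}
\sum_n T(2,n)x^{n+2}&=\sum_k d_k^2\,(3+6y_k+2d_k),\\
\sum_n T(3,n)x^{n+3}&=\sum_k d_k^3\,(10+20y_k+40y_k^2+5d_k+30y_kd_k+6d_k^2).
\end{align*}
For a general series $E$ is not a polynomial, and we must prove that it is constructible.

\section{Series with a Dominant Pole}\label{s-pole}

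In this section we treat series of index $1$, for which no comparisons are needed. Let $\cN$ be the set of $\N$-algebraic series in $x$, and let $\cN^*=\cN+\Z[x]$. We use the following standard facts \cite{SS}. The set $\cN$ is closed under sums, products, and $y\mapsto1/(1-y)$ for $y(0)=0$. It contains the generating functions of unambiguous context-free languages, with letters weighted by positive powers of $x$. It is closed under deleting finitely many terms, so an element of $\cN^*$ with nonnegative coefficients lies in $\cN$.

For $0<r<1$, let $W_r$ be the ring of series in $\Z[[x]]$ with radius of convergence greater than $r$, with the norm $\|g\|_r=\sum_n|[x^n]g|\,r^n$. Polynomials are dense in $W_r$. If $\|g\|_r<r^N$ then $x^{N+1}$ divides $g$, and if $\|g\|_r<1$ then $1-g$ is a unit.

\begin{lem}\label{l-unit}
If $g_1,\dots,g_l\in W_r$ have no common zero in $|x|\le r$, and their constant terms have no common prime factor, then they generate the unit ideal of $W_r$.
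\end{lem}

\begin{proof}
The functions holomorphic near the closed disc form a principal ideal domain, so $1=\sum u_ig_i$ for some such functions $u_i$. We may take their coefficients to be real. The $g_i$ also generate the unit ideal of $\Z[[x]]$. So for each $N$ there are $p_i\in\Z[x]$ with $1-\sum p_ig_i=x^Nw$, where $w\in W_r$. Let $w_i\in W_r$ be obtained by rounding down the coefficients of $wu_i$. Then
\[1-\sum(p_i+x^Nw_i)g_i=x^N\sum(wu_i-w_i)g_i\]
has norm at most $r^N(1-r)^{-1}\sum\|g_i\|_r$. For large $N$ this is less than $1$, so the ideal contains a unit.
\end{proof}

\begin{lem}\label{l-dom}
Let $w$ be a divergent admissible rational series with radius $r$, and let $u\in W_r$ be algebraic. Then $w+u\in\cN^*$.
\end{lem}

\begin{proof}
We first find a nonsingular system of equations for $u$. Let $A$ be the normalization of $\Z[x,u]$. Finitely generated $\Z$-algebras are excellent, so $A$ is finitely generated and the completions of its local rings are domains \cite[7.8.3]{EGA}. The ring $W_r$ is integrally closed, being the intersection of $\Z[[x]]$ with the ring of functions holomorphic near the closed disc. Thus $A=\Z[x,z_1,\dots,z_d]\subseteq W_r$, with $z_1=u$.

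Let $F=(F_1,\dots,F_l)$ generate the relations among the $z_i$ over $\Z[x]$, and let $J$ be the $l\times d$ Jacobian matrix of $F$ at $z=(z_1,\dots,z_d)$. It presents the module of differentials $\Omega=\Omega_{A/\Z[x]}$. So $J$ has rank $d$ under a homomorphism from $A$ to a field $K$ if and only if $\Omega\otimes K=0$. We check this in two cases.

Consider evaluation at a point $\xi$ with $|\xi|\le r$. Since $A\otimes\Q$ is the coordinate ring of a smooth curve, $\Omega_{A/\Z}\otimes\mathbb C$ has dimension $1$. The derivation $g\mapsto g'(\xi)$ shows that $dx$ is nonzero in this space. Hence $\Omega\otimes\mathbb C=0$.

Next consider the constant term modulo a prime $p$, and let $\mathfrak m\subset A$ be the kernel. The map from the completion of $A_{\mathfrak m}$ to $\Z_p[[x]]$ is onto. Its source is a domain of dimension at most $2$, so it is an isomorphism. Hence $p$ and $x$ span $\mathfrak m/\mathfrak m^2$, and $\Omega\otimes\mathbb F_p=0$.

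By Lemma \ref{l-unit}, the $d\times d$ minors of $J$ generate the unit ideal. By Cramer's rule, $J$ has a left inverse over $W_r$. Let $M$ be a polynomial matrix close to this inverse. Let $z^0$ be a truncation of $z$, and write $z=z^0+x^Nt$. Then $t=P(t)$, where
\begin{equation}\label{e-newton}
P(T)=T-x^{-N}MF(z^0+x^NT).
\end{equation}
The linear part of $P$ tends to $I-MJ$ as $z^0\to z$. The terms of higher degree in $T$ have coefficients of norm $O(r^N)$, uniformly in $z^0$. For fixed $N$, the constant term lies in $\Z[x]^d$ once the truncation is long enough, and it tends to $0$. So by choosing $M$, then $N$, then $z^0$, we can make the norms of all the coefficients of $P$ add up to less than $1/2$. These coefficients are then divisible by $x$, and $t$ is the unique solution of $t=P(t)$ in $\Z[[x]]^d$.

Write each $P_i$ as a sum of terms $\pm x^aT_{j_1}\cdots T_{j_s}$, with repetitions, and make each term a letter of weight $x^a$. The total weight $q\in x\N[x]$ of the letters satisfies $q(r)<1/2$. Iterating $t=P(t)$ expresses $t_1$ as a sum over trees labeled by letters. Thus $t_1=t^+-t^-$, where $t^\pm$ counts the trees in which the product of the signs is $\pm1$.

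Reading a tree in preorder encodes it as a word. The codes of the trees of either sign form a deterministic context-free language: the stack holds the types of the subtrees still to be read, and the state holds the sign. Deterministic context-free languages are unambiguous and closed under complement \cite[Chapter 10]{HU}. Therefore $t^+$ and $1/(1-q)-t^-$ lie in $\cN$, and so $u+x^N/(1-q)\in\cN^*$.

Finally, $w-x^N/(1-q)$ is rational, its only pole of least modulus is $r$, and its coefficients are eventually positive. By Soittola's theorem it lies in $\cN^*$. Adding the two series proves the lemma.
\end{proof}

\begin{lem}\label{l-approx}
Let $F$ be a polynomial in two variables whose coefficients are algebraic elements of $W_r$. Let $z\in W_r^2$ be a zero of $F$ at which the two partial derivatives generate the unit ideal. Then $z$ is a limit of zeros of $F$ in $W_r^2$ with algebraic entries.
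\end{lem}

\begin{proof}
Let $J$ be the gradient of $F$ at $z$, and choose a polynomial column vector $M$ with $JM$ close to $1$. We look for a zero $z^0+x^NMt$, where $z^0$ is a truncation of $z$. The equation for $t$ is $t=P(t)$, with $P(T)=T-x^{-N}F(z^0+x^NMT)$. As in \eqref{e-newton}, for all large $N$ we can choose $z^0$ so that the norms of the coefficients of $P$ add up to less than $1/2$. The encoding by words shows that the formal solution $t$ lies in $W_r$ and has norm at most $2$. It is algebraic because it is a root of the nonzero polynomial $T-P(T)$. Now let $N\to\infty$.
\end{proof}

We will use the following observation several times. Suppose that $y\in x\N[[x]]$ converges beyond $\xi>0$, that $y(\xi)=1$, and that the exponents occurring in $y$ have no common factor. Then by the triangle inequality, $\xi$ is the only zero of $1-y$ in $|x|\le\xi$. It is a simple zero, since $y'(\xi)>0$.

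For $c>0$ and $0<\xi<1$, the \emph{greedy expansion of $c$ at $\xi$} is the series $\sum_{n\ge1}a_nx^n$ in which each $a_n$ in turn is the largest integer with $\sum_{i\le n}a_i\xi^i\le c$. Its value at $\xi$ is $c$, and $0\le a_n\le1/\xi$ for $n\ge2$. If $c=1$ then $a_1\ge1$.

\begin{lem}\label{l-value}
Let $\rho\in(0,1)$ be algebraic. There are $r\in(\rho,1)$ and series $k_\delta\in\cN\cap W_r$, one for each algebraic number $\delta>0$, such that $k_\delta(0)=0$, $k_\delta(\rho)=\delta$, and $\|k_\delta\|_r\to0$ as $\delta\to0$.
\end{lem}

\begin{proof}
Let $1-\kappa_0$ be the greedy expansion of $1$ at $\rho$. Choose $s\in(\rho,1)$ so that $\rho$ is the only zero of $\kappa_0$ in $|x|\le s$. Let $\mu\in\Z[x]$ be a minimal polynomial of $\rho$. By Lemma \ref{l-unit}, $\kappa_0$ and $\mu/\kappa_0$ generate the unit ideal of $W_s$. Lemma \ref{l-approx}, applied to $Z_1Z_2-\mu$, gives an algebraic divisor $\kappa$ of $\mu$ in $W_s$ as close as we like to $\kappa_0$. Then $\kappa(0)=1$. By Rouch\'e's theorem, $\kappa$ has exactly one zero in $|x|\le s$, and this zero is simple and close to $\rho$. It is a zero of $\mu$, so it equals $\rho$.

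Now suppose that $g\in W_s$ and that $g(\rho)$ is algebraic, with minimal polynomial $F\in\Z[Z]$. Then $(g,F(g)/\kappa)$ is a zero of $F(Z_1)-\kappa Z_2$ in $W_s^2$, and $F'(g)$ and $\kappa$ generate the unit ideal. By Lemma \ref{l-approx}, $g$ is a limit of algebraic series $u\in W_s$ with $F(u(\rho))=0$. When $u$ is close enough to $g$, this forces $u(\rho)=g(\rho)$.

Fix $r\in(\rho,s)$. Let $w=1/(1-p)$, where $p$ is a long truncation of the greedy expansion of $1$ at $(r+s)/2$. Then $w$ is admissible and divergent, with radius in $(r,s)$. Given $\delta$, choose $N\ge1$ with $\|x^Nw\|_r<\delta$, and let $g$ be the greedy expansion of $\delta-\rho^Nw(\rho)$ at $\rho$.

Choose $u$ as above with $\|u-g\|_s<\eta$, where $\eta<\min(\delta,1)$. The coefficient of $x^n$ in $u-g$ is an integer of absolute value less than $\eta s^{-n}$, while that in $x^Nw$ exceeds $s^{-n}$ for large $n$. So for small $\eta$, the series $k_\delta=u+x^Nw$ has nonnegative coefficients. By Lemma \ref{l-dom} it lies in $\cN$. We have $k_\delta(0)=0$, $k_\delta(\rho)=\delta$, and $\|k_\delta\|_r\le\|g\|_r+2\delta$. As $\delta\to0$, the coefficients of $g$ stay bounded and its order tends to infinity, so $\|g\|_r\to0$.
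\end{proof}

\begin{thm}\label{t-pole}
Every divergent admissible series of index $1$ lies in $\cN^*$.
\end{thm}

\begin{proof}
Let $f$ have a pole of order $m$ at its radius $\rho$. Put $y=x+k_{1-\rho}$ and $w=1/(1-y)$. Then $w\in\cN$ is admissible, with a simple pole at $\rho$. We use induction on $m$.

Let $m=1$, and let $\delta$ be the value of $(1-y)f$ at $\rho$, which is a positive algebraic number. Then $u=f-k_\delta w$ has radius greater than $\rho$. Write $k_\delta=x^j+k$ with $k\in\cN$. Let $p$ be a truncation of $y$, so long that the radius of $1/(1-p)$ is less than $1$ and less than the radius of $u$. Then
\[f=kw+\frac{x^j(y-p)w}{1-p}+\Bigl(\frac{x^j}{1-p}+u\Bigr).\]
The first two terms lie in $\cN$, and the last lies in $\cN^*$ by Lemma \ref{l-dom}.

Now let $m\ge2$. For large $j$, the series $(1-y)^{m-1}f-x^jw$ is admissible and divergent, with a simple pole. So it equals $P-p$, with $P\in\cN$ and $p\in\Z[x]$. Let $w_0$ be a truncation of $w$ with $\rho^jw_0(\rho)>p(\rho)$. Then
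\[f=\bigl(P+x^j(w-w_0)\bigr)w^{m-1}+(x^jw_0-p)\,w^{m-1}.\]
The first term lies in $\cN$, and the second lies in $\cN^*$ by induction.
\end{proof}

\section{A Change of Variable}

To use Lemma \ref{l-tele}, we need the substitution $x=Y-\phi(Y)$ to preserve nonnegativity of coefficients, in spite of the minus sign. For a divergent series, this happens when the nodes of our trees have many children. For $R>1$, let $\Delta_R$ be the disc $|x|<R$ with the segment $[1,R)$ removed.

\begin{lem}\label{l-pos}
Given $R,K>1$ and real numbers $\beta_0>\beta_1>\dots>\beta_J$ with $\beta_0>0$, there is an integer $L\ge2$ with the following property. Let
\[g(x)=\sum_{i=0}^Jc_i(1-x)^{-\beta_i}+g_1(x)\]
have real coefficients, where the $c_i$ are real, $c_0\ge1/K$, $|c_i|\le K$, and $g_1$ is holomorphic on $\Delta_R$ with $|g_1'|\le K$. Let $\phi$ be a power series with nonnegative coefficients that is divisible by $Y^L$, and suppose that $\phi'(\tau)=1$, where $\tau>0$. Put $\psi=Y-\phi$ and $\sigma=\psi(\tau)$. Then $\psi(Y)/\sigma\in\Delta_R$ for $|Y|\le\tau$, $Y\ne\tau$, and
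\[[Y^n]\,g(\psi(Y)/\sigma)>0\qquad\text{for all }n\ge L.\]
\end{lem}

\begin{proof}
Replacing $\phi(Y)$ with $\phi(\tau Y)/\tau$, we may assume that $\tau=1$. Then $\phi(1)\le1/L$. So $1/2\le\sigma\le1$, and on the closed unit disc $|\psi/\sigma|\le(L+1)/(L-1)$, which is less than $R$ for large $L$. With $\theta(Y)=\phi[Y,1]$ we have
\begin{equation}\label{e-factor}
1-\psi(Y)/\sigma=\sigma^{-1}(1-Y)(1-\theta(Y)).
\end{equation}
The coefficients $\theta_n$ of $\theta$ are nonnegative and nonincreasing, their sum is $\phi'(1)=1$, and $\theta_1>0$. So for $|Y|\le1$, $Y\ne1$, both $1-Y$ and $1-\theta(Y)$ have positive real part. Their product is not in $(-\infty,0]$, and this proves the first assertion.

In the rest of the proof, constants depend only on $K$ and the $\beta_i$. Since $|\psi'|\le2$, the derivative of $g_1(\psi/\sigma)$ is bounded by $4K$ in the unit disc. Thus $[Y^n]g_1(\psi/\sigma)=O(1/n)$. By \eqref{e-factor}, the remaining part of $g(\psi/\sigma)$ is $\sum_{l,k\ge0}w_{lk}Y^l\theta^k$, where
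\[w_{lk}=\sum_{i=0}^Jc_i\sigma^{\beta_i}\binom{\beta_i+l-1}{l}\binom{\beta_i+k-1}{k}.\]
The double series converges absolutely for $|Y|<1$. For $i\ge1$, the ratio $\binom{\beta_i+l-1}{l}\big/\binom{\beta_0+l-1}{l}$ tends to $0$ as $l\to\infty$. So there is a constant $N$ such that whenever $l+k>N$, the number $w_{lk}$ is at least half of its positive term with $i=0$.

Since $\theta_n\le1/(n+1)$, we have
\[[Y^n]\theta^k\le k\max_{i\ge n/k}\theta_i\le k^2/n\qquad(k,n\ge1).\]
Hence the terms with $l+k\le N$ contribute $O(1/n)$ to the coefficient of $Y^n$. All other terms make nonnegative contributions, and the term with $(l,k)=(n,0)$ contributes at least a positive constant times $n^{\beta_0-1}$. As $\beta_0>0$, the total is positive once $n$ exceeds a constant.
\end{proof}

In the next lemma, $h^{-1}$ is the compositional inverse of $h$.

\begin{lem}\label{l-change}
Let $f\in\N[[x]]$ be admissible, let $f^{(j)}$ be divergent, and let $q\ge1$ be an integer. There exist $h\in\cN$ with $h\equiv x\pmod{x^{j+2}}$, an algebraic series $\phi\in Y^2\N[[Y]]$, and $\tau\in(0,1)$ such that the following hold, with $\tilde f=f\circ h^{-1}$, $\psi=Y-\phi$, and $\sigma=\psi(\tau)$.
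\begin{enumerate}
\item[(a)] If $q=1$, then $\phi$ is a polynomial and $\tau$ is the only zero of $1-\phi'$ in $|Y|\le\tau$. If $q\ge2$, then $\phi$ is admissible, with radius $\tau$ and index $q$.
\item[(b)] Near $\tau$, the function $\sigma-\psi(Y)$ is a convergent power series in $(\tau-Y)^{1/q}$ whose first term is a positive multiple of $(\tau-Y)^{(q+1)/q}$.
\item[(c)] The series $\tilde f$ is admissible with radius $\sigma$, and has the same index and exponent as $f$. It is holomorphic on a slit disc $\sigma\Delta_R$ that contains $\psi(Y)$ for $|Y|\le\tau$, $Y\ne\tau$.
\item[(d)] The series $\tilde f^{(j)}(\psi(Y))$ has nonnegative coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be the radius of $f$. We first construct $\phi$. For $\rho_1\in(\rho,1)$ and large $\nu$, put
\[p(Y)=q^2\bigl(\lceil\rho_1^{-\nu}\rceil\,Y^\nu+Y^{\nu+1}\chi(Y)\bigr),\]
where $\chi=1$ if $q=1$ and $\chi=(1-Y)^{-2}$ otherwise. Let $\tau$ be the root of $p'(\tau)=1$ in $(0,1)$. It is algebraic and simple, and it is the only root in $|Y|\le\tau$. As $\nu\to\infty$ we have $\tau\to\rho_1$ and $p(\tau)\le\tau/\nu\to0$.

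If $q=1$, take $\phi=p$. If $q\ge2$, take
\[\phi=p+Y^N(1-p')^{1+1/q},\qquad N\ge\nu.\]
The series $(1-p')^{1+1/q}$ has integer coefficients, because $q^{2n}\binom{1/q}{n}$ is always an integer. By \eqref{e-transfer}, all but finitely many of them are positive. The coefficients of $p$ tend to infinity, so $\phi\in\N[[Y]]$ for large $N$.

In both cases $\phi(\tau)=p(\tau)$ and $\phi'(\tau)=1$. Statement (a) is clear, and (b) follows from $\sigma-Y+p(Y)=\frac12p''(\tau)(\tau-Y)^2+\cdots$. Moreover $Y^\nu$ divides $\phi$. By choosing first $\rho_1$ and then $\nu$, we can make $\nu$ as large as we like and the algebraic number $\delta=\sigma-\rho$ positive and as small as we like.

Next take $r$ and $k_\delta$ from Lemma \ref{l-value}, and put $h=x+k_\delta$, so that $h(\rho)=\sigma$. As $\delta\to0$, the order of $k_\delta$ tends to infinity and $h\to x$ uniformly on $|x|\le r$. In particular, $h^{-1}$ and $\tilde f$ are algebraic series with integer coefficients.

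Choose $R>1$ so that $R^3\rho<r$ and no branch of $f$ is singular in $\rho<|x|\le R^3\rho$. Then $f(\rho x)$ is holomorphic on $\Delta_{R^3}$, and each of its derivatives is bounded there outside any neighborhood of $1$. For small $\delta$, the function $\omega(x)=h^{-1}(\sigma x)/\rho$ is univalent on $|x|<R^2$, and it tends uniformly to $x$ as $\delta\to0$. It has real coefficients and fixes $0$ and $1$, so it maps $\Delta_{R^2}$ into $\Delta_{R^3}$. Since $\tilde f(\sigma x)=f(\rho\,\omega(x))$, this proves (c), except for the assertion about $\psi$.

Now let
\[g(x)=\sigma^j\tilde f^{(j)}(\sigma x)=\frac{d^j}{dx^j}f(\rho\,\omega(x)).\]
Let $e$ be the index of $f$, let $-\beta_0$ be the exponent of $f^{(j)}$, and put $s=(1-x)^{1/e}$. The function $(1-\omega(x))^{1/e}/s$ is holomorphic in a fixed neighborhood of $x=1$ and tends uniformly to $1$. By the chain rule, $(1-x)^{\beta_0}g$ is a holomorphic function of $s$ in a fixed disc. As $\delta\to0$, it converges uniformly to a function that is positive at $s=0$.

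Let $g_1$ be obtained from $g$ by subtracting the terms $c_i(1-x)^{-\beta_i}$ of its expansion with $\beta_i=\beta_0-i/e>-1$. Then the $c_i$ are bounded, $c_0$ is bounded below by a positive constant, and $g_1'$ is bounded both near $1$ and on the rest of $\Delta_R$, all uniformly for small $\delta$. So Lemma \ref{l-pos} applies with an $L$ that does not depend on $\delta$.

Choose $\nu\ge L$, with $\delta$ so small that $x^{L+j+2}$ divides $k_\delta$. Lemma \ref{l-pos} gives the rest of (c), and shows that the coefficient of $Y^n$ in $\tilde f^{(j)}(\psi(Y))$ is positive for $n\ge L$. For $n<L$ this coefficient equals $[x^n]f^{(j)}$, which is nonnegative.
\end{proof}

\section{Proof of the Main Theorem}\label{s-proof}

Let $P(e)$ be the statement that every admissible series in $\N[[x]]$ of index at most $e$ is constructible, and let $Q(e)$ be the same statement for divergent series only. The induction alternates between the two constructions of Section 2.

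\begin{lem}\label{l-PQ}
For $e\ge2$, $P(e-1)$ implies $Q(e)$.
\end{lem}

\begin{proof}
Let $f\in\N[[x]]$ be admissible and divergent, of index $e$. Apply Lemma \ref{l-change} with $j=0$ and $q=e-1$, and put $G=\tilde f\circ\psi$. By (b), $(\sigma-\psi(Y))^{1/e}$ is a power series in $(\tau-Y)^{1/(e-1)}$. So by (a), (c), and (d), the series $G$ lies in $\N[[Y]]$ and is admissible, with radius $\tau$ and index at most $e-1$. Thus $G$ is constructible, and by (a) so is $\phi$.

The tree construction now gives the series $y$ with $y(0)=0$ and $y=h+\phi(y)$. Since $\psi(y)=h$, we have $f=\tilde f(h)=G(y)$.
\end{proof}

\begin{lem}\label{l-QP}
For $e\ge2$, $Q(e)$ implies $P(e)$.
\end{lem}

\begin{proof}
Let $f\in\N[[x]]$ be admissible of index $e'\le e$. We may assume that its exponent $\alpha$ is positive, since otherwise $f$ is divergent. Choose an integer $m>2\alpha+2$, so that
\[\gamma:=2(m-1-\alpha)>m.\]
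Apply Lemma \ref{l-change} with $j=m-1$ and $q=1$. Then apply Lemma \ref{l-tele} to $\tilde f$ and the polynomial $\phi$, obtaining $G$ and $E=\sum E_{ij}a^ib^j\in\N[[a,b]]$.

It is enough to show that $E$ is constructible. Indeed, the infinite sum in \eqref{e-tele} then comes from a comparison with $D(Y,Z)=Z^mE(Y,Y+Z)$. The finite sum has nonnegative coefficients because $\tilde f\equiv f\pmod{x^m}$. So $\tilde f$ is constructible, and so is $f=\tilde f(h)$.

Let $\cR$ be the ring of algebraic series in $\Z[[Y]]$ that are holomorphic at all points of $|Y|\le\tau$ other than $\tau$, and have a Laurent expansion in $(\tau-Y)^{1/e'}$ at $\tau$. It is closed under $U\mapsto U^{[l]}$ and $U\mapsto(U-U(0))/Y$. By (b) and (c) it contains each $\tilde f^{[j]}\circ\psi$. We will use $Q(e)$ in the following form:
\begin{equation}\label{e-Q}
\text{if } U\in\cR\cap\N[[Y]] \text{ and } U(\tau)=\infty, \text{ then $U$ is constructible.}
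\end{equation}

We begin by estimating $E_{ij}$. By (b) and (c), the series $G$ has exponent $-\gamma$. So $G'=\sum g_nY^n$, where $g_n\ge0$ and $g_n\sim C\tau^{-n}n^\gamma$ with $C>0$. Write
\[\bigl(1-t+t\,\phi[a,Y_t]\bigr)^{m-1}=\sum_{\lambda,\mu}c_{\lambda\mu}(t)\,a^\lambda b^\mu.\]
This is a finite sum, the polynomials $c_{\lambda\mu}$ are nonnegative on $[0,1]$, and $c_{00}=(1-t)^{m-1}$. Since $\phi'(\tau)=1$, setting $a=b=\tau$ gives
\begin{equation}\label{e-one}
\sum_{\lambda,\mu}c_{\lambda\mu}(t)\,\tau^{\lambda+\mu}=1.
\end{equation}
With $n=i+j$, formula \eqref{e-E} gives
\begin{equation}\label{e-Eij}
E_{ij}=\sum_{\lambda\le i,\ \mu\le j}g_{n-\lambda-\mu}\int_0^1c_{\lambda\mu}(t)\binom{n-\lambda-\mu}{j-\mu}(1-t)^{i-\lambda}t^{j-\mu}\,dt.
\end{equation}
The term with $\lambda=\mu=0$ shows that
\begin{equation}\label{e-lower}
E_{ij}\ge g_n\,\frac{n!\,(i+m-1)!}{i!\,(n+m)!}\ge\frac{g_n}{(n+m)^m}.
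\end{equation}

Let $M=m\deg\phi$, which exceeds all the $\lambda$ and $\mu$ that occur. The function $(N+1)\binom Nk(1-t)^{N-k}t^k$ is a probability density on $[0,1]$ with mean $(k+1)/(N+2)$ and variance at most $1/(N+3)$. So for $i,j\ge M$, the integral in \eqref{e-Eij} is $(c_{\lambda\mu}(j/n)+o(1))/n$, uniformly as $n\to\infty$. By \eqref{e-one},
\begin{equation}\label{e-flat}
E_{ij}=C\tau^{-n}n^{\gamma-1}(1+o(1))\qquad\text{uniformly for } i,j\ge M.
\end{equation}

Next we treat the terms with $i<M$ or $j<M$. In the right side of \eqref{e-D}, the coefficient of each power of $a$ is a series in $b$ that belongs to $\cR$. Comparing coefficients of $a^i$ and dividing by $b^m$, we see by induction on $i$ that each row $\sum_jE_{ij}Y^j$ lies in $\cR$. In the same way, so does each column $\sum_iE_{ij}Y^i$. Since $\gamma>m$, \eqref{e-lower} shows that all of these series are infinite at $\tau$. By \eqref{e-Q}, the first $M$ rows are constructible, and so are the first $M$ columns with their first $M$ terms removed.

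It remains to construct $\sum E^*_{ij}a^ib^j$, where $E^*_{ij}=E_{i+M,j+M}$. The right side of \eqref{e-D} contains no monomial divisible by $a^Mb^M$. Hence the $m$th differences of $E^*$ vanish along each line $i+j=n$. For $n\ge m$, Newton's interpolation formula gives
\begin{equation}\label{e-interp}
E^*_{ij}=\sum_{l<m}u_l(n)\binom il,\qquad\text{where}\quad u_l(n)=\sum_{k\le l}(-1)^{l-k}\binom lkE^*_{k,n-k}.
\end{equation}
Since the rows of $E$ lie in $\cR$, so does $\sum_{n\ge m}u_l(n)Y^n$.

Put $B_n=C\tau^{-n-2M}n^{\gamma-1}$. By \eqref{e-flat}, the polynomials $B_n^{-1}\sum_{l<m}u_l(n)\binom{nt}{l}$ in $t$ tend to $1$ uniformly on the points $t=0,1/n,\dots,1$. Their degrees are less than $m$, so they tend to $1$ coefficientwise. Since $n^{-l}\binom{nt}{l}\to t^l/l!$, we conclude that
\[u_0(n)\sim B_n,\qquad u_l(n)=o(B_n/n^l)\quad\text{for }1\le l<m.\]

By (a), the series $\sum w(n)Y^n=1/(1-\phi')$ lies in $\cR$ and has a simple pole at $\tau$. Since $\gamma>m$, we have $w(n)=o(B_n/n^l)$ for $l<m$. By \eqref{e-transfer}, each $u_l(n)$ is eventually of one sign or is exponentially smaller than $w(n)$. For $l\ge1$ write $u_l=u_l^+-u_l^-$, where $(u_l^+,u_l^-)=(w,w-u_l)$ if $u_l$ is eventually negative, and $(u_l^+,u_l^-)=(u_l+w,w)$ otherwise. Put
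\[v(n)=u_0(n)-\sum_{1\le l<m}u_l^-(n)\binom nl,\]
so that $v(n)\sim B_n$. By \eqref{e-interp} and Vandermonde's identity,
\begin{equation}\label{e-final}
E^*_{ij}=v(n)+\sum_{1\le l<m}\Biggl(u_l^+(n)\binom il+u_l^-(n)\sum_{\lambda<l}\binom i\lambda\binom j{l-\lambda}\Biggr).
\end{equation}

Choose $n_0\ge m$ so that $v(n)$ and all the $u_l^\pm(n)$ are at least $w(n)/2$ for $n\ge n_0$. Their generating functions over $n\ge n_0$ lie in $\cR$ and are infinite at $\tau$, so they are constructible by \eqref{e-Q}. By \eqref{e-final} and Lemma \ref{l-cut}, the series $\sum_{i+j\ge n_0}E^*_{ij}a^ib^j$ is constructible. The remaining terms form a polynomial with nonnegative integer coefficients. Thus $E$ is constructible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The series $f_i=\sum_na_{pn+i}x^n$ are algebraic, and $f=\sum_ix^if_i(x^p)$. So we may assume that $p=1$ and that $f$ is not a polynomial.

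By a theorem of Fatou \cite{fatou}, an algebraic series with integer coefficients and radius of convergence at least $1$ is rational. In this case Soittola's theorem applies. Otherwise $f$ is admissible, since by Pringsheim's theorem its radius of convergence is a singularity.

An admissible series in $\N[[x]]$ of index $1$ is divergent, so Theorem \ref{t-pole} gives $P(1)$. Lemmas \ref{l-PQ} and \ref{l-QP} then give $P(e)$ for all $e$.
\end{proof}

We note that a series of index $2$ needs at most one comparison. For such a series, $(\sigma-\psi(Y))^{1/2}$ is holomorphic at $\tau$ when $q=1$. So the proof of Lemma \ref{l-PQ} uses only Theorem \ref{t-pole}. In the proof of Lemma \ref{l-QP} we may restrict $\cR$ to series that are meromorphic at $\tau$, and Theorem \ref{t-pole} again supplies \eqref{e-Q} without comparisons. This case includes the admissible series in $\N[[x]]$ with a square-root branch point of exponent $3/2$, the type usually found in the enumeration of planar maps.

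\begin{thebibliography}{99}

\bibitem{AG} E. Allen and I. Gheorghiciuc, A weighted interpretation for the super Catalan numbers, \emph{J. Integer Seq.} \textbf{17} (2014), Article 14.10.7.

\bibitem{AM} M. Artin and B. Mazur, On periodic points, \emph{Ann. of Math.} \textbf{81} (1965), 82--99.

\bibitem{BD} C. Banderier and M. Drmota, Formulae and asymptotics for coefficients of algebraic functions, \emph{Combin. Probab. Comput.} \textbf{24} (2015), 1--53.

\bibitem{BLL} F. Bergeron, G. Labelle, and P. Leroux, \emph{Combinatorial Species and Tree-like Structures}, Cambridge University Press, 1998.

\bibitem{BK} A. Bostan and M. Kauers, The complete generating function for Gessel walks is algebraic, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 3063--3078.

\bibitem{MBM} M. Bousquet-M\'elou, Rational and algebraic series in combinatorial enumeration, \emph{Proceedings of the International Congress of Mathematicians} (Madrid, 2006), arXiv:0805.0588.

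\bibitem{CS} N. Chomsky and M. P. Sch\"utzenberger, The algebraic theory of context-free languages, in \emph{Computer Programming and Formal Systems}, North-Holland, 1963, pp. 118--161.

\bibitem{fatou} P. Fatou, S\'eries trigonom\'etriques et s\'eries de Taylor, \emph{Acta Math.} \textbf{30} (1906), 335--400.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{gessel} I. M. Gessel, Super ballot numbers, \emph{J. Symbolic Comput.} \textbf{14} (1992), 179--194.

\bibitem{GX} I. M. Gessel and G. Xin, A combinatorial interpretation of the numbers $6(2n)!/n!\,(n+2)!$, \emph{J. Integer Seq.} \textbf{8} (2005), arXiv:math/0401300.

\bibitem{GO} I. Gheorghiciuc and G. Orelowitz, Super-Catalan numbers of the third and fourth kind, arXiv:2008.00133.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie, \emph{Publ. Math. IH\'ES} \textbf{24} (1965).

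\bibitem{H1} D. Harbater, Convergent arithmetic power series, \emph{Amer. J. Math.} \textbf{106} (1984), 801--846.

\bibitem{H2} D. Harbater, Algebraic rings of arithmetic power series, \emph{J. Algebra} \textbf{91} (1984), 294--319.

\bibitem{HU} J. E. Hopcroft and J. D. Ullman, \emph{Introduction to Automata Theory, Languages, and Computation}, Addison-Wesley, 1979.

\bibitem{RV} F. Rodriguez Villegas, Integral ratios of factorials and algebraic hypergeometric functions, arXiv:math/0701362.

\bibitem{SS} A. Salomaa and M. Soittola, \emph{Automata-Theoretic Aspects of Formal Power Series}, Springer, 1978.

\bibitem{soittola} M. Soittola, Positive rational sequences, \emph{Theoret. Comput. Sci.} \textbf{2} (1976), 317--322.

\end{thebibliography}

\end{document}
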